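# Harmonic persistent homology in the thermodynamic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the harmonic cycles representing the long bars of a random point cloud converge to harmonic forms, at scales where each point has a bounded expected number of neighbours. The result holds for Vietoris–Rips and Čech complexes with the standard inner product, on every closed submanifold of dimension $d$, in every degree $1\le p\le d-1$. It applies from a constant multiple of the birth time of these bars. For a uniform sample the limit is the harmonic form of Hodge theory. For a general density it is a weighted harmonic form, whose weight is an effective conductivity that we construct. The proof uses neither a spectral gap nor recovery of the homotopy type at the scale in question.

## 1. Introduction

This paper concerns the cycles that *harmonic persistent homology* attaches to a barcode when the data are sampled from a manifold.

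### 1.1. Background on harmonic persistent homology

To infer the topology of a manifold $M\subset\mathbb R^N$ from a finite sample, one forms the Vietoris–Rips or Čech complexes $K_r$ and looks for long bars. To say where a bar is located in the data, one needs a cycle.

Basu and Cox [2] declare the simplices orthonormal and represent $\mathrm H_p(K_r)$ by the harmonic subspace
$$\mathcal H_p(K_r)=Z_p(K_r)\cap B_p(K_r)^\perp .$$
This gives canonical cycles for the bars, whose coefficients can serve as weights on the simplices [10]. They prove stability under perturbations of the filtration of one fixed complex. This leaves a statistical question open. Does a new or larger sample give essentially the same cycle, and if so, what does that cycle say about $M$?

### 1.2. Associating cycles to long bars

Let $X_n$ consist of $n$ independent points with a continuous positive density $\rho$ on a closed $d$-manifold $M$. The bars that detect $\mathrm H_p(M)$ are born in the *thermodynamic regime* $nr^d\to\lambda\in(0,\infty)$; see [3] and Remark 5.4. In this regime $K_r$ has $O(n)$ simplices of each dimension on average. It is also full of holes, and its Betti numbers are of order $n$ [13]. Thus almost all of $\mathcal H_p(K_r)$ is noise.

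Persistence separates the signal from the noise. For $r\le t$, let $\mathfrak i_p^{r,t}:\mathcal H_p(K_r)\to\mathcal H_p(K_t)$ be the orthogonal projection. Define the *surviving harmonic subspace*
$$\mathcal S_p^{r,t}=\mathcal H_p(K_r)\cap(\ker\mathfrak i_p^{r,t})^\perp .$$
It has one dimension for each bar containing $[r,t]$, and it is the kernel of the persistent Laplacian [19]. Suppose that just one bar contains $[r,t]$ and that it is the only bar born at $r$. Then $\mathcal S_p^{r,t}$ is the line assigned to this bar in [2]. Increasing $r$ follows that line through the life of the bar.

### 1.3. Harmonic cycles and harmonic forms

#### 1.3.1. Our results

We construct a function $\kappa_p$, the *effective conductivity* in degree $p$. It is positive and continuous above a constant $\lambda_0$ that depends only on $d$ (Theorem 4.4).

Suppose that $nr^d\to\lambda$ with $\lambda\min\rho>\lambda_0$, and fix a small $t>0$. We prove (Theorem 5.2) that with high probability each class $h\in\mathrm H_p(M)$ has exactly one representative $z_n\in\mathcal S_p^{r,t}$. Moreover, in probability,
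$$\sum_\sigma z_n(\sigma)\int_\sigma\beta\ \longrightarrow\ \int_M\langle J_h,\beta\rangle,
\qquad
r^{2p-d}\sum_\sigma f(\sigma)z_n(\sigma)^2\ \longrightarrow\ \int_M f\,\frac{|J_h|^2}{\kappa_p(\lambda\rho)}$$
for every smooth $p$-form $\beta$ and every continuous function $f$. Here $J_h$ minimizes $\int|J|^2/\kappa_p(\lambda\rho)$ among the $L^2$ cycles in the class $h$.

The first limit says that the cycle converges as a current. The second identifies the limiting distribution of the harmonic weights. If $\rho$ is constant, $J_h$ is the harmonic form dual to $h$. Otherwise the theorem gives the exact bias caused by the sampling density.

We also prove convergence of the orthogonal projection onto cycles of any sampled smooth form (Theorem 5.1). From this we obtain the limiting principal angles between the surviving subspaces at two different times (Corollary 5.3).

The main difficulty is that, near a gap in the sample, $K_r$ can be a very complicated complex. We have no useful bound on its small Laplacian eigenvalues there, and the proof does without one. We show that a coboundary is the sum of three terms: a sampled closed form, the coboundary of a controlled cochain, and terms localized at the gaps (Theorem 3.2). The localized terms may have enormous potentials, but each of them separately annihilates all cycles. This suffices for a div–curl theorem (Theorem 3.3), from which convergence follows by duality.

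### 1.4. Example

Let $M$ be a flat torus with uniform density. A shortest cycle in a given class is concentrated on a set of lower dimension. The harmonic representative instead converges to a constant flow, and its weights become equidistributed.

Next let $M$ be any closed oriented surface with uniform density, and let $p=1$. Then $r^{2p-d}=1$, so no rescaling is needed. The Gram matrix of the harmonic representatives converges to the Hodge inner product on $\mathrm H_1(M)$, divided by $\kappa_1(\lambda\rho)$. Thus an unweighted complex of linear size determines this conformal invariant up to a scalar.

### 1.5. Prior and related work

Dodziuk [7] proved convergence of combinatorial harmonic forms for well-shaped triangulations, using an inner product built from the metric. For random samples there are three recent results.

- Lerch, Wahl and Zamolodtchikov [17] prove consistency of higher Dirichlet forms on smooth test forms.
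- Lee and Maggs [16] prove uniform consistency results for cochains on sampled Vietoris–Rips complexes, and treat harmonic $1$-forms.
- Lê [15] proves spectral convergence in all degrees for a different, extrinsically defined operator.

These are dense-sampling results, in which the number of neighbours of a point grows.

At bounded average degree, homogenization is known for graph Laplacians, which govern the case $p=1$; see Faggionato [8] and Armstrong and Venkatraman [1]. Dario [5] homogenizes differential forms in uniformly elliptic media. Bobrowski and Skraba [3] study the existence of giant cycles on the torus, and Gorski [9] studies the detection of $\mathrm H_1$. To our knowledge, no convergence theorem for harmonic cycles of degree $p\ge2$ was known in the thermodynamic regime. Other uses of harmonic representatives appear in [6, 11].

We borrow the following ideas:

- Whitney forms [21];
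- the farthest-point contraction of Vietoris–Rips complexes [14];
- the use of integrality to bound small singular values [18];
- stationary correctors and extension across holes [12];
- the div–curl method of Murat and Tartar [20], including its use below the dual exponents [4].

Section 2 compares chains with forms. Section 3 proves the decomposition and the div–curl theorem. Section 4 constructs $\kappa_p$, and Section 5 proves convergence.

## 2. Chains and differential forms

Throughout, $M\subset\mathbb R^N$ is a smooth, compact, connected submanifold without boundary, of dimension $d\ge2$, and $1\le p\le d-1$. We do not assume that $M$ is orientable. In auxiliary statements we also allow $M=\mathbb R^d$. Distances are Euclidean, $B(x,a)$ is a closed ball, and coefficients are real. Scales are always below a constant depending on $M$. "With high probability" (w.h.p.), $O_P$ and $o_P$ have their usual meanings as $r\to0$.

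### 2.1. Complexes and the de Rham map

**Definition 2.1.** For a locally finite $X\subset M$, the complex $K(X,r)$ is one of the following:

- the Vietoris–Rips complex of finite subsets of diameter at most $r$;
- the Čech complex of finite subsets contained in a ball of radius $r/2$.

We fix one choice, and write $K_r=K(X_n,r)$.

**Notation 2.2.** We identify chains with cochains, so that $\delta$ is the adjoint of $\partial$. We put
$$\langle u,v\rangle_r=r^d\sum_\sigma u(\sigma)v(\sigma).$$
For a function $\psi$ on $M$, let $\psi(\sigma)$ be its mean over the vertices of $\sigma$, and put $(\psi u)(\sigma)=\psi(\sigma)u(\sigma)$.

Let $\mathrm{pr}:|K(X,r)|\to M$ be the affine realization followed by nearest-point projection. We write $\int_\sigma\alpha$ for the integral of $\mathrm{pr}^*\alpha$ over $\sigma$. For a $j$-form $\alpha$ put
$$(R\alpha)(\sigma)=r^{-j}\int_\sigma\alpha .$$
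Then $|R\alpha(\sigma)|\le C\sup|\alpha|$, and Stokes' theorem gives $\delta R=rR\,d$.

### 2.2. Completing the sample

Put $\varepsilon=1/(400(d+1)^2)$, and let $\mathcal N$ be a maximal subset of $M$ with pairwise distances greater than $\varepsilon r$.

**Definition 2.3.** A point $y\in\mathcal N$ is a *phantom* if $B(y,\varepsilon r/2)$ contains no point of $X$. Let $Y$ consist of the phantoms, together with one point of $X$ from each of the other balls $B(y,\varepsilon r/2)$. Put
$$K=K(X,r),\qquad L=K(Y,r),\qquad K^+=K(X\cup Y,r).$$

Thus $K$ consists of the simplices of $K^+$ without a phantom vertex. Every point of $M$ is within $2\varepsilon r$ of $Y$. A ball of radius $Cr$ contains a number of points of $Y$ bounded in terms of $C$ and $d$.

Choose a smooth partition of unity $(\chi_y)_{y\in Y}$ with $\chi_y$ supported in $B(y,3\varepsilon r)$ and $|d\chi_y|\le C/r$. For a $j$-cochain $c$ on $L$, define
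$$Wc=r^j\sum_{(y_0,\dots,y_j)}c(y_0,\dots,y_j)\,\chi_{y_0}\,d\chi_{y_1}\wedge\dots\wedge d\chi_{y_j}.$$
The sum is over ordered tuples. Points whose supports have a common point span a simplex of $L$, so the formula makes sense. We apply $W$ to cochains on $K^+$ by restriction. Since $\sum\chi_y=1$, we have $r\,dW=W\delta$. Hence $RW$ is a cochain map on $K^+$.

**Proposition 2.4.**

1. There is a linear map $H:C^p(K^+)\to C^{p-1}(K^+)$ such that $c=RWc+\delta Hc$ for every $p$-cocycle $c$. The value $(Hc)(\tau)$ is a linear combination of values $c(\sigma)$, where all vertices of $\sigma$ lie within distance $d\cdot r$ of one vertex of $\tau$. The absolute values of the coefficients have sum at most $C(d)$.
2. If $M$ is compact, $\beta$ is closed, and $R\beta$ is a coboundary on $K^+$, then $\beta$ is exact.

The proof rests on the following lemma.

**Lemma 2.5.** Let $o\in M$ and $1\le\ell\le d+1$. If $Z$ is finite and $Y\cap B(o,\ell r)\subset Z\subset M\cap B(o,\ell r)$, then $K(Z,r)$ is contractible.

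*Proof.* Rescale so that $r=1$. We delete the points of $Z$ in decreasing order of distance from $o$. Let $x$ be a farthest remaining point, and put $D=|x-o|$. If $D\le1/2$, the remaining points span a nonempty simplex and we stop.

Otherwise put $e=(o-x)/D$ and $x'=x+e/(8\ell)$. Every $c\in B(o,D)$ satisfies $(c-x)\cdot e\ge|c-x|^2/(2\ell)$. If also $|c-x|\le a$, where $a\in\{1/2,1\}$, then
$$|c-x'|^2\le a^2\Big(1-\frac1{8\ell^2}\Big)+\frac1{64\ell^2}\le a^2-\frac1{64\ell^2}.$$
Hence $|c-x'|\le a-1/(128\ell^2)$.

The point $x'$ lies on a chord of $M$ of length at most $\ell$. For small $r$, the rescaled manifold therefore passes within $\varepsilon$ of $x'$. Choose $y\in Y$ with $|y-x'|\le3\varepsilon<1/(128\ell^2)$. Then $|y-o|<D$, so $y$ is a remaining point different from $x$. Also $|c-y|\le a$ for every $c$ as above.

Let $\sigma\ni x$ be a remaining simplex. In the Vietoris–Rips case, take $a=1$ and let $c$ run over the vertices of $\sigma$. In the Čech case, take $a=1/2$ and let $c$ be the centre of the smallest ball containing $\sigma$; this centre lies in the convex hull of $\sigma$. In both cases $\sigma\cup\{y\}$ is a simplex. So the link of $x$ is a cone, and deleting $x$ preserves the homotopy type. ∎

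*Proof of Proposition 2.4.* The transpose $P$ of $RW$ is a chain map that preserves the augmentation. For a $j$-simplex $\sigma$, choose a vertex $o_\sigma$ and put
$$Z_\sigma=\sigma\cup\big(Y\cap B(o_\sigma,(j+2)r)\big).$$
The chain $P\sigma$ lies in $K(Z_\sigma,r)$ and has bounded $\ell^1$ norm. If $\tau$ is a face of $\sigma$, then $Z_\tau\subset Z_\sigma$.

For $j\le p$, the complex $K(Z_\sigma,r)$ is contractible by Lemma 2.5, and it has a bounded number of vertices. Inductively, let $T\sigma$ be a filling in this complex of the cycle $\sigma-P\sigma-T\partial\sigma$. Only finitely many abstract complexes occur, so the fillings can be chosen with bounded $\ell^1$ norm. Then $1-P=\partial T+T\partial$ in degree $p$. Take $H$ to be the transpose of $T$ in degree $p-1$. This proves (1).

For (2), triangulate $M$ with mesh less than $\varepsilon r$, and send each vertex to a nearest point of $Y$. This defines a simplicial map to $L$. Its composite with $\mathrm{pr}$ moves points by $O(r)$, so it is homotopic to the identity. Hence $\mathrm{pr}_*:\mathrm H_p(L)\to\mathrm H_p(M)$ is onto, and all periods of $\beta$ vanish. ∎

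### 2.3. The surviving harmonic subspace

For a smooth $p$-form $\alpha$, let $u_n(\alpha)$ be the orthogonal projection of $R\alpha$ onto $Z_p(K_r)$. Equivalently, it is the cochain of least norm of the form $R\alpha+\delta\varphi$.

**Proposition 2.6.** Suppose that $t=t_n\ge r$ is below a constant depending on $M$, and that $nt^d/\log n\to\infty$. Then w.h.p. $\mathcal S_p^{r,t}$ is the orthogonal complement of the kernel of $\mathrm{pr}_*:Z_p(K_r)\to\mathrm H_p(M)$, and
$$\mathcal S_p^{r,t}=\{u_n(\alpha):d\alpha=0\}.$$

*Proof.* Apply Definition 2.3 at scale $t$. The probability that there is a phantom is at most $Ct^{-d}e^{-cnt^d}\to0$. If there is none, Proposition 2.4 shows that every $p$-cocycle of $K_t$ is cohomologous to $R\alpha$ for some closed $\alpha$.

A cycle of $K_r$ therefore bounds in $K_t$ exactly when it is orthogonal to all such $R\alpha$, that is, when $\mathrm{pr}_*$ kills it. These cycles include $B_p(K_r)$, so their orthogonal complement in $Z_p(K_r)$ is $\mathcal S_p^{r,t}$. Both assertions follow. ∎

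## 3. Cocycles in the presence of holes

We consider two kinds of random sets, with $\lambda_0$ to be chosen below.

- **(S)** $M$ is compact, $X=X_n$, $nr^d\to\lambda$, and $\lambda\min\rho>\lambda_0$.
- **(P)** $M=\mathbb R^d$ and $X=r\mathcal P$, where $\mathcal P$ is a Poisson process of intensity $\mu>\lambda_0$.

In case (P), the norms and maxima in hypotheses are taken over $B(0,3)$, and estimates are asserted over $B(0,2)$. All our constructions will have range $o_P(1)$, so the same proofs cover both cases.

### 3.1. Clusters of phantoms

Join two phantoms if their distance is at most $(2d+1)r$, and call the resulting components *clusters*. For $y\in\mathcal N$, let $m(y)$ be the size of its cluster, with $m(y)=0$ if $y$ is not a phantom. Put
$$g(y)=\big(1+\#(X\cap B(y,\varepsilon r))\big)e^{m(y)},\qquad \Theta_s=r^d\sum_yg(y)^s,\qquad G=\max_yg(y).$$

**Lemma 3.1.** For each $s\ge1$ there is $\lambda_0=\lambda_0(d,s)$ such that $\Theta_s=O_P(1)$ in cases (S) and (P).

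*Proof.* The graph defining the clusters has bounded degree on $\mathcal N$. So it has at most $C(d)^m$ connected sets of size $m$ containing a given $y$. The balls $B(y,\varepsilon r/2)$ are disjoint. For small $r$, such a set therefore consists of phantoms with probability at most $e^{-c(d)\lambda_0m}$.

It follows that $\mathbb Ee^{2sm(y)}$ is uniformly bounded if $\lambda_0$ is large. The point counts are binomial or Poisson with bounded mean, so all their moments are bounded. The sum defining $\Theta_s$ has $O(r^{-d})$ terms. Now apply the Cauchy–Schwarz and Markov inequalities. ∎

Every exponent that occurs below depends on $d$ alone. Since $G^s\le r^{-d}\Theta_s$, we can fix $s=s(d)$ so large that each power $G^C$ below is $O_P(r^{-1/4})$, and each exponent of $g$ below is at most $s$. This fixes $\lambda_0=\lambda_0(d)$. All clusters then have size $O_P(\log(1/r))$.

Put $\nu(x)=\#(X\cap B(x,2r))$, and let $x_\sigma$ be a vertex of $\sigma$. For any function $F\ge0$ on $M$, summing over the $p$-simplices of $K$ gives
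$$r^d\sum_\sigma\inf_{B(x_\sigma,r)}F\le C\int\nu^{p+1}F,\qquad\|\nu^{p+1}\|_{L^{2d+1}}=O_P(1).\tag{3.1}$$
The first inequality holds because $\sigma\subset B(x,2r)$ for every $x\in B(x_\sigma,r)$. The second follows from Lemma 3.1. In particular, $\|R\beta\|_r\le O_P(1)\sup|\beta|$.

### 3.2. Decomposition of cocycles

Put $q'=2+1/d$, and let $q<2$ be the conjugate exponent. For a $(p-1)$-cochain $c$ on $K$, put
$$\|c\|_\sharp^2=r^d\sum_{\dim\sigma=p}\ \max_{\tau\subset\sigma}c(\tau)^2 .$$
Call a $p$-cochain on $K$ *extendable* if it is the restriction of a cocycle on $K^+$. If $\alpha$ is closed, then $R\alpha+\delta\varphi$ is extendable: extend $\varphi$ by zero.

**Theorem 3.2 (Decomposition).** In cases (S) and (P), w.h.p. every extendable $u$ can be written as
$$u=R\tilde u+\delta k+\sum_\Lambda v_\Lambda ,$$
where $\Lambda$ runs over the clusters, and the following hold.

1. $\tilde u$ is a smooth closed $p$-form. The function $\tilde u^*(x)=\sup_{B(x,10r)}|\tilde u|$ satisfies $\|\tilde u^*\|_{L^q}\le O_P(1)\|u\|_r$.
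2. The $v_\Lambda$ have disjoint supports. Each equals $\delta\gamma_\Lambda$ for a cochain $\gamma_\Lambda$ supported within distance $Cr|\Lambda|$ of $\Lambda$.
3. $\|k\|_\sharp+\|\sum_\Lambda v_\Lambda\|_r\le O_P(r^{-1/4})\|u\|_r$.
4. In case (S), if $u=R\alpha+\delta\varphi$ with $\alpha$ closed, then $\tilde u-\alpha$ is exact.

No bound on $\gamma_\Lambda$ is asserted.

*Proof.* Let $\bar u$ be a cocycle on $K^+$ extending $u$. In the situation of (4), take $\bar u=R\alpha+\delta\varphi$ with $\varphi$ extended by zero. The phantom vertices of any simplex lie in a single cluster. Hence
$$\bar u=u_0+\sum_\Lambda\bar u_\Lambda ,$$
where $u_0$ is $u$ extended by zero, and $\bar u_\Lambda$ is supported on the simplices meeting $\Lambda$.

*A controlled extension on $L$.* We construct a cocycle $w$ on $L$ that equals $u$ on $L\cap K$. For each cluster $\Lambda$, the unknowns are the values of $w$ on the $p$-simplices of $L$ meeting $\Lambda$. The equations are $\delta w=0$ on the $(p+1)$-simplices of $L$ meeting $\Lambda$. Different clusters give independent systems. Each system is solvable, because $\bar u$ solves it. We take its solution of least norm.

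The matrix of this system has integer entries, norm at most $C(d)$, and rank at most $C(d)|\Lambda|$. The product of the squares of its nonzero singular values is a positive integer. So each of these singular values is at least $e^{-C|\Lambda|}$.

Let $a_\Lambda$ be the $\ell^2$ norm of $u$ on the simplices of $L\cap K$ with all vertices within $r$ of $\Lambda$. The new values of $w$ at $\Lambda$ then have $\ell^2$ norm at most $e^{C|\Lambda|}a_\Lambda$. Also $\sum_\Lambda a_\Lambda^2\le\sum_\sigma u(\sigma)^2$. Therefore $\|w\|_r\le CG^C\|u\|_r$, and Hölder's inequality gives
$$r^d\sum_{\sigma\in L}|w(\sigma)|^q\le C\,\Theta_s^{\,1-q/2}\,\|u\|_r^q .$$
Put $\tilde u=Ww$. Since $L$ has bounded degree, (1) follows.

*The localized terms.* On $L$ we have $w-\bar u=\sum_\Lambda c_\Lambda$, where $c_\Lambda$ is supported on the simplices meeting $\Lambda$. The cochains $\delta c_\Lambda$ have disjoint supports and sum to zero. So each $c_\Lambda$ is a cocycle.

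The form $Wc_\Lambda$ is thus closed. It has compact support in the intersection of $M$ with an open ball of radius $Cr|\Lambda|$ centred on $\Lambda$. W.h.p. all these intersections are diffeomorphic to $\mathbb R^d$. Since $p<d$, we have $\mathrm H^p_c(\mathbb R^d)=0$. Hence $Wc_\Lambda=d\theta_\Lambda$, with $\theta_\Lambda$ compactly supported in the same set.

Proposition 2.4 now gives, on $K^+$,
$$\bar u=R\tilde u+\delta Hu_0+\sum_\Lambda\delta\big(H\bar u_\Lambda-r^{-1}R\theta_\Lambda\big).\tag{3.2}$$
Restrict to $K$, and put $k=Hu_0$, $\gamma_\Lambda=H\bar u_\Lambda-r^{-1}R\theta_\Lambda$ and $v_\Lambda=\delta\gamma_\Lambda$.

We have $v_\Lambda=\delta H\bar u_\Lambda-RWc_\Lambda$. So each simplex in its support has a vertex within distance $d\cdot r$ of $\Lambda$. Distinct clusters are more than $(2d+1)r$ apart, which proves (2).

The maps $H$ and $RW$ have range $Cr$ and bounded coefficient sums. A ball of radius $Cr$ contains at most $CG$ sample points. Hence $\|k\|_\sharp$, $\|\delta k\|_r$ and $\|R\tilde u\|_r$ are at most $CG^C\|u\|_r$. The same bound follows for $\sum v_\Lambda=u-R\tilde u-\delta k$. This proves (3).

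Finally, in the situation of (4), equation (3.2) shows that $R(\tilde u-\alpha)$ is a coboundary on $K^+$. Apply Proposition 2.4(2). ∎

### 3.3. A div–curl theorem

By a *chart* we mean orthogonal projection of an open part of $M$ onto a ball in a tangent plane, with $2$-Lipschitz inverse.

**Theorem 3.3 (Div–curl).** Assume (S) or (P). Let $U$ be an open subset of a chart, with $U\subset B(0,1)$ in case (P), and let $\psi\in C_c^\infty(U)$. Let $u$ and $z$ be random $p$-cochains on $K$ with norms $O_P(1)$. Suppose that:

- $u$ is extendable;
- w.h.p. $\partial z=0$ on the $(p-1)$-simplices with vertices in $U$;
- for some smooth form $J$, we have $\langle z,R\beta\rangle_r\to\int\langle J,\beta\rangle$ in probability for every smooth $\beta$ compactly supported in $U$.

Then
$$\langle u,\psi z\rangle_r=\int\psi\langle\tilde u,J\rangle+o_P(1).$$

*Proof.* Constants may now depend on $M$ and $\psi$. If $\tau$ is a face of $\sigma$, then $|\psi(\sigma)-\psi(\tau)|\le Cr$. Since $\partial z=0$ in $U$, every $(p-1)$-cochain $c$ satisfies
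$$|\langle\delta c,\psi z\rangle_r|=|\langle c,\partial(\psi z)\rangle_r|\le Cr\,\|c\|_\sharp\|z\|_r .\tag{3.3}$$
Here only simplices near $\operatorname{supp}\psi$ need be counted in $\|c\|_\sharp$. We treat the three terms of Theorem 3.2 in turn.

By (3.3), the term $\delta k$ contributes $O_P(r^{3/4})$.

If $v_\Lambda$ contributes, then w.h.p. $\gamma_\Lambda$ is supported in $U$. So $\langle v_\Lambda,z\rangle_r=\langle\gamma_\Lambda,\partial z\rangle_r=0$. For any $y\in\Lambda$, it follows that
$$\langle v_\Lambda,\psi z\rangle_r=\langle v_\Lambda,(\psi-\psi(y))z\rangle_r .$$
The supports of the $v_\Lambda$ are disjoint. Their total contribution is therefore at most
$$Cr\max_\Lambda|\Lambda|\cdot\Big\|\sum_\Lambda v_\Lambda\Big\|_r\|z\|_r=o_P(1).$$

It remains to treat $R\tilde u$. Work in the chart, and let $\omega_a$ be a standard mollifier of small fixed radius $a$. Since $\tilde u$ is closed, Cartan's formula gives, near $\operatorname{supp}\psi$,
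$$\tilde u=\omega_a*\tilde u+d\Phi,\qquad\Phi(x)=\int\omega_a(b)\int_0^1\iota_b\tilde u(x-sb)\,ds\,db .$$
Thus $|\Phi|\le\Gamma_a*|\tilde u|$, where $\Gamma_a(b)=C|b|^{1-d}\mathbf 1_{|b|\le a}$. For $\tau\subset\sigma$ and $x\in B(x_\sigma,r)$, this gives $|R\Phi(\tau)|\le C(\Gamma_a*\tilde u^*)(x)$. By (3.1) and the inequalities of Hölder and Young,
$$\|R\Phi\|_\sharp\le O_P(1)\,\|\Gamma_a*\tilde u^*\|_{L^{q'}}\le O_P(1)\,\|\Gamma_a\|_{L^{q'/2}}\|\tilde u^*\|_{L^q}.$$
Since $(d-1)q'/2<d$, we have $\|\Gamma_a\|_{L^{q'/2}}\to0$ as $a\to0$. Now $R\,d\Phi=r^{-1}\delta R\Phi$. By (3.3), this term contributes at most $\|\Gamma_a\|_{L^{q'/2}}\,O_P(1)$, where the last factor does not depend on $a$.

For fixed $a$, the forms $\psi\,(\omega_a*\tilde u)$ have $C^1$ norm $O_P(1)$. The functionals $\beta\mapsto\langle z,R\beta\rangle_r$ have norm $O_P(1)$ with respect to $\sup|\beta|$. By the Arzelà–Ascoli theorem, their convergence is uniform on $C^1$-bounded sets of forms supported in $\operatorname{supp}\psi$. Hence
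$$\langle R(\omega_a*\tilde u),\psi z\rangle_r=\int\psi\langle\omega_a*\tilde u,J\rangle+o_P(1).$$
Moving the mollifier to the smooth factor shows that this integral differs from $\int\psi\langle\tilde u,J\rangle$ by $O(a)\|\tilde u\|_{L^1}$. Let $a\to0$. ∎

## 4. The effective conductivity

### 4.1. Stationary cochains

Take a Poisson process of unit intensity on $\mathbb R^d\times(0,\infty)$. Let $\mathcal P_\mu\subset\mathbb R^d$ consist of the points whose last coordinate, or *mark*, is at most $\mu$. Put $K^\mu=K(\mathcal P_\mu,1)$. On these complexes, $R$ is taken with $r=1$.

A *stationary cochain* on $K^\mu$ is a cochain that depends measurably on the marked process and commutes with translations. Put
$$\langle c,c'\rangle=\mathbb E\sum_\sigma c(\sigma)c'(\sigma),$$
where the sum is over the simplices with barycentre in $[-\frac12,\frac12)^d$. Let $L^2(\mu)$ be the resulting Hilbert space of stationary $p$-cochains. Extension by zero embeds it in $L^2(\mu')$ for $\mu'>\mu$.

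Let $\mathcal Z(\mu)\subset L^2(\mu)$ be the subspace of cochains with $\partial c=0$ almost surely. By stationarity, $\langle\delta\varphi,c\rangle=\langle\varphi,\partial c\rangle$ for every bounded stationary $\varphi$. So $\mathcal Z(\mu)$ is the orthogonal complement of these coboundaries $\delta\varphi$. Also $\mathcal Z(\mu)\subset\mathcal Z(\mu')$ for $\mu'>\mu$.

Define the constant form $\operatorname{flux}c$ by $\langle\operatorname{flux}c,\xi\rangle=\langle c,R\xi\rangle$ for all constant $p$-forms $\xi$. Transport $c\in L^2(\mu)$ to $K(r\mathcal P_\mu,r)$ by scaling. The mean ergodic theorem gives, in probability,
$$r^d\sum_\sigma f(\sigma)c(\sigma)^2\to\|c\|^2\int f,\qquad\langle c,R\beta\rangle_r\to\int\langle\operatorname{flux}c,\beta\rangle,\tag{4.1}$$
for compactly supported continuous $f$ and compactly supported smooth $\beta$.

**Definition 4.1.** Let $b_\mu(\xi)$ be the projection of $R\xi$ onto $\mathcal Z(\mu)$. The quadratic form $\|b_\mu(\xi)\|^2$ is invariant under signed permutations of the coordinates, so it is a multiple of $|\xi|^2$. Define $\kappa_p(\mu)$ by
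$$\kappa_p(\mu)|\xi|^2=\|b_\mu(\xi)\|^2=\inf_{\varphi\text{ bounded}}\|R\xi+\delta\varphi\|^2=\max_{c\in\mathcal Z(\mu)}\big(2\langle c,R\xi\rangle-\|c\|^2\big).$$

By polarization, $\operatorname{flux}b_\mu(\xi)=\kappa_p(\mu)\xi$. We abbreviate $\kappa=\kappa_p$.

**Lemma 4.2.** The function $\kappa(\mu)/\mu^{p+1}$ is bounded and nondecreasing, and $\kappa$ is right-continuous.

*Proof.* Boundedness follows by taking $\varphi=0$.

For $0<\theta<1$, let $c$ be the conditional expectation of $b_{\theta\mu}(\xi)$ given the unmarked set $\mathcal P_\mu$. Then $c\in\mathcal Z(\mu)$, and $c$ has the same flux as $b_{\theta\mu}(\xi)$. A $p$-simplex of $K^\mu$ lies in $K^{\theta\mu}$ with conditional probability $\theta^{p+1}$. By Cauchy–Schwarz, $\|c\|^2\le\theta^{p+1}\kappa(\theta\mu)|\xi|^2$. Testing the maximum in Definition 4.1 with $\theta^{-p-1}c$ gives $\kappa(\mu)\ge\theta^{-p-1}\kappa(\theta\mu)$.

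Finally, extend a bounded $\varphi$ on $K^\mu$ by zero. By dominated convergence, the norm of $R\xi+\delta\varphi$ on $K^{\mu'}$ tends to its norm on $K^\mu$ as $\mu'\downarrow\mu$. With monotonicity, this gives right-continuity. ∎

### 4.2. Comparison with the flat model

Assume (S), and let $\eta>0$ be small. Choose finitely many disjoint open sets $U_i\ni x_i$ of diameter at most $\eta$. Choose $\psi_i\in C_c^\infty(U_i)$ with $0\le\psi_i\le1$, such that $\sum\psi_i=1$ outside a set of volume at most $\eta$.

We take $U_i$ so small that its closure lies in a chart at $x_i$ with two further properties. The inverse of the chart is $(1+\eta)$-Lipschitz, and the density of a projected sample point is within a factor $1+\eta$ of $\rho(x_i)$. Put
$$\mu_i^+=(1+\eta)^3\lambda\rho(x_i),\qquad\mu_i^-=(1+\eta)^{-d-3}\lambda\rho(x_i),\qquad r^-=r/(1+\eta).$$
There are couplings, with separate copies of the marked process, under which w.h.p. the following inclusions hold in the $i$-th chart:
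$$K(r^-\mathcal P_{\mu_i^-},r^-)\subset K_r\subset K(r\mathcal P_{\mu_i^+},r).\tag{4.2}$$

To see this, note that $X_n$ lies w.h.p. between samples whose sizes are Poisson with means $n/(1+\eta)$ and $n(1+\eta)$. Project these two Poisson processes to the chart. Thin the first and enlarge the second to make them homogeneous. The Lipschitz bounds on the chart and its inverse then give the inclusions, for both kinds of complex.

In a chart, $R\beta(\sigma)$ differs by $O(r)$ from its flat version. We write $e(\eta)$ for an error bounded by $\epsilon_\eta O_P(1)+o_P(1)$, where $\epsilon_\eta\to0$ as $\eta\to0$ and the factor $O_P(1)$ is independent of $\eta$. A quantity that does not depend on $\eta$ and is $e(\eta)$ for every $\eta$ is $o_P(1)$.

**Proposition 4.3.** Assume (S). For every smooth $p$-form $\alpha$,
$$\|u_n(\alpha)\|_r^2\le\int_M\kappa(\lambda\rho)|\alpha|^2+o_P(1).$$

*Proof.* Put $\xi_i=\alpha(x_i)$. Choose a bounded stationary $\varphi_i$ on $K^{\mu_i^+}$ with
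$$\|R\xi_i+\delta\varphi_i\|^2\le\kappa(\mu_i^+)|\xi_i|^2+\eta .$$
Restrict it to $K_r$ using (4.2), and put $c=R\alpha+\delta\sum_i\psi_i\varphi_i$. Since $\varphi_i$ is bounded, $\delta(\psi_i\varphi_i)=\psi_i\delta\varphi_i+O(r)$ on each simplex. Hence
$$c=\sum_i\psi_i(R\xi_i+\delta\varphi_i)+\Big(1-\sum_i\psi_i\Big)R\alpha+\sum_i\psi_i(R\alpha-R\xi_i)+O(r).$$
By (3.1), all terms after the first sum have norm $e(\eta)$.

The squared norm of the first sum can only increase on the larger complexes in (4.2). By (4.1), it is at most
$$\sum_i\big(\kappa(\mu_i^+)|\xi_i|^2+\eta\big)\int\psi_i^2\,dx+o_P(1).$$
By Lemma 4.2, the upper limit of this deterministic sum as $\eta\to0$ is at most $\int\kappa(\lambda\rho)|\alpha|^2$. Finally, $\|u_n(\alpha)\|_r\le\|c\|_r$. ∎

### 4.3. Positivity and continuity

**Theorem 4.4.** The function $\kappa_p$ is positive and continuous on $(\lambda_0,\infty)$. The ratio $\kappa_p(\mu)/\mu^{p+1}$ increases to a finite positive limit as $\mu\to\infty$.

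For continuity we first need a Liouville property.

**Lemma 4.5.** Let $\mu>\lambda_0$. Suppose that $c\in\mathcal Z(\mu)$ has zero flux and almost surely annihilates every finite cycle of $K^\mu$. Then $c=0$.

*Proof.* A cochain that annihilates all finite cycles is a coboundary, and so it is extendable. Apply Theorem 3.3 in case (P), with $u=z=c$ and $J=0$. Its hypotheses follow from (4.1). We obtain $\langle c,\psi c\rangle_r\to0$. By (4.1), the limit is also $\|c\|^2\int\psi$. ∎

*Proof of Theorem 4.4.* Let $M$ be a flat torus of volume one, isometrically embedded in $\mathbb R^{2d}$. Take $\rho=1$ and $\lambda=\mu>\lambda_0$, and let $\xi$ be a parallel form of unit length. By Theorem 3.2, the form $\tilde u$ associated with $u_n(\xi)$ is cohomologous to $\xi$. Hence, w.h.p.,
$$1=\int\langle\tilde u,\xi\rangle\le O_P(1)\,\|u_n(\xi)\|_r .$$
Proposition 4.3 now excludes $\kappa(\mu)=0$. The assertion about the ratio follows from Lemma 4.2.

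It remains to prove left-continuity. Let $\lambda_0<\mu_1<\mu_2<\cdots$ increase to $\mu$. Put $\kappa_-=\lim\kappa(\mu_j)$ and fix $\xi\ne0$. After passing to a subsequence, $b_{\mu_j}(\xi)$ converges weakly to some $c\in\mathcal Z(\mu)$ with flux $\kappa_-\xi$.

Each $b_{\mu_j}(\xi)$ is an $L^2$ limit of cochains $R\xi+\delta\varphi$, so it annihilates the finite cycles of $K^{\mu_j}$. For fixed $i$, annihilating the finite cycles of $K^{\mu_i}$ defines a closed, hence weakly closed, subspace. Almost surely $K^\mu=\bigcup_iK^{\mu_i}$. So $c$ annihilates the finite cycles of $K^\mu$.

Put $\xi'=(\kappa_-/\kappa(\mu))\xi$. Lemma 4.5, applied to $c-b_\mu(\xi')$, gives $c=b_\mu(\xi')$.

The cycle $b_{\mu_1}(\xi)$ belongs to $\mathcal Z(\mu')$ for every $\mu'\ge\mu_1$. Hence, for every constant form $\zeta$,
$$\langle b_{\mu'}(\zeta),b_{\mu_1}(\xi)\rangle=\kappa(\mu_1)\langle\zeta,\xi\rangle .$$
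Pairing $c$ with $b_{\mu_1}(\xi)$ in its two descriptions gives $\kappa(\mu_1)|\xi|^2=\kappa(\mu_1)\langle\xi',\xi\rangle$. Since $\kappa(\mu_1)>0$, we conclude that $\kappa_-=\kappa(\mu)$. ∎

## 5. Convergence of harmonic representatives

Assume (S) throughout, and put $A=\kappa_p(\lambda\rho)$. This is a continuous positive function on $M$.

### 5.1. Projection onto cycles

For a smooth $p$-form $\alpha$, let $\alpha_A$ minimize $\int A|\cdot|^2$ over the $L^2$ closure of $\{\alpha+d\theta\}$. Then $A\alpha_A$ is weakly coclosed, that is, orthogonal to all exact forms.

**Theorem 5.1.** For all smooth $p$-forms $\alpha,\beta$ and every continuous $f$, in probability,
$$\langle u_n(\alpha),R\beta\rangle_r\to\int_MA\langle\alpha_A,\beta\rangle,\qquad r^d\sum_\sigma f(\sigma)\,u_n(\alpha)(\sigma)^2\to\int_MfA|\alpha_A|^2 .$$

*Proof.* Write $u_n=u_n(\alpha)$ and $E=\int A|\alpha_A|^2$. Adding an exact form to $\alpha$ does not change $u_n$. So Proposition 4.3 gives
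$$\|u_n\|_r^2\le E+o_P(1).\tag{5.1}$$

Let $J$ be a smooth coclosed $p$-form. Take $\eta$ so small that all $\mu_i^->\lambda_0$, and put $\xi_i=J(x_i)/\kappa(\mu_i^-)$. Transport $b_{\mu_i^-}(\xi_i)$ to $K_r$ by the first inclusion in (4.2), and call the resulting chain $z_i$.

W.h.p. $z_i$ is a cycle in $U_i$. By (4.1), it satisfies the last hypothesis of Theorem 3.3 with a smooth form $J_i$. In the chart, $J_i$ corresponds to the constant form $(1+\eta)^{d-p}J(x_i)$. Hence $|J_i-J|=O(\eta)$ on $U_i$.

Put $z=\sum\psi_iz_i$ and $J_\eta=\sum\psi_iJ_i$. Then $J_\eta\to J$ in $L^{q'}$ as $\eta\to0$. By (4.1) and the continuity of $\kappa$,
$$\langle z,R\beta\rangle_r=\int\langle J,\beta\rangle+e(\eta),\qquad r^d\sum_\sigma f(\sigma)z(\sigma)^2=\int f\,\frac{|J|^2}{A}+e(\eta).\tag{5.2}$$

The cochain $c=u_n-R\alpha$ is a coboundary of norm $O_P(1)$. By Theorem 3.2, the form $\tilde c$ is exact and $\|\tilde c\|_{L^q}=O_P(1)$. In particular, $\int\langle\tilde c,J\rangle=0$. Applying Theorem 3.3 in each $U_i$ gives
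$$\langle c,z\rangle_r=\int\langle\tilde c,J_\eta-J\rangle+o_P(1)=e(\eta).$$
Consequently,
$$\langle u_n,z\rangle_r=\int\langle\alpha,J\rangle+e(\eta)=\int\langle\alpha_A,J\rangle+e(\eta).$$
Combining this with (5.1) and (5.2), we obtain
$$\|u_n-z\|_r^2\le E-2\int\langle\alpha_A,J\rangle+\int\frac{|J|^2}{A}+e(\eta)=\int\frac{|J-A\alpha_A|^2}{A}+e(\eta).\tag{5.3}$$

Smooth coclosed forms are dense in $L^2$ among weakly coclosed forms, as one sees by applying the heat semigroup. Choose $J$ close to $A\alpha_A$, and then choose $\eta$ small. By (5.3) and Cauchy–Schwarz, the two limits in (5.2) pass from $z$ to $u_n$ with an arbitrarily small error. This proves the theorem. ∎

### 5.2. The long bars

For $h\in\mathrm H_p(M)$, let $J_h$ be the unique minimizer of $\int|J|^2/A$ among the $L^2$ forms $J$ that satisfy
$$\int_M\langle J,\beta\rangle=\langle h,[\beta]\rangle\quad\text{for every smooth closed }\beta .$$
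Then $J_h$ is weakly coclosed and $J_h/A$ is weakly closed. If $\rho$ is constant, $J_h$ is a harmonic form.

**Theorem 5.2 (Consistency of harmonic persistent homology).** Let $M\subset\mathbb R^N$ be a smooth closed connected submanifold of dimension $d$, and let $1\le p\le d-1$. Let $X_n$ be an independent sample with continuous positive density $\rho$. Suppose that $nr^d\to\lambda$ with $\lambda\min\rho>\lambda_0(d)$, and let $t$ be as in Proposition 2.6. For either the Vietoris–Rips or the Čech filtration, the following hold.

1. W.h.p., $\mathrm{pr}_*:\mathcal S_p^{r,t}\to\mathrm H_p(M)$ is an isomorphism. The preimage $z_n$ of a class $h$ is the cycle of least norm in $K_r$ that represents $h$.
2. For every $h$ and every smooth $p$-form $\beta$, in probability,
$$\sum_\sigma z_n(\sigma)\int_\sigma\beta\ \to\ \int_M\langle J_h,\beta\rangle .$$
3. For every $h$ and every continuous $f$, in probability,
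$$r^{2p-d}\sum_\sigma f(\sigma)z_n(\sigma)^2\ \to\ \int_Mf\,\frac{|J_h|^2}{\kappa_p(\lambda\rho)} .$$

*Proof.* Choose closed forms $\alpha_1,\dots,\alpha_b$ representing a basis of $\mathrm H^p(M)$. By Proposition 2.6, the cycles $u_n(\alpha_i)$ span $\mathcal S_p^{r,t}$ w.h.p. By Theorem 5.1, their Gram matrix satisfies
$$(Q_n)_{ij}=\langle u_n(\alpha_i),R\alpha_j\rangle_r\ \to\ Q_{ij}=\int A\langle(\alpha_i)_A,(\alpha_j)_A\rangle .$$
The matrix $Q$ is positive definite, because a closed form in the $L^2$ closure of the exact forms is exact. Hence $Q_n$ is invertible w.h.p. Together with Proposition 2.6, this proves (1).

Let $y$ be the vector with entries $\langle h,[\alpha_j]\rangle$. Then
$$z_n=r^{d-p}\sum_i(Q_n^{-1}y)_i\,u_n(\alpha_i).$$
Put $\alpha=\sum_i(Q^{-1}y)_i\alpha_i$. It follows that $\|r^{p-d}z_n-u_n(\alpha)\|_r=o_P(1)$.

The form $A\alpha_A$ satisfies the constraints defining $J_h$. The difference between any other admissible form and $A\alpha_A$ is orthogonal to all closed forms, and hence to $\alpha_A$. Therefore $A\alpha_A=J_h$. Parts (2) and (3) now follow from Theorem 5.1. ∎

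### 5.3. Stability along the filtration

The stability theorems of [2] measure the distance between subspaces by principal angles. For the surviving subspaces we can compute these angles in the limit.

**Corollary 5.3.** Let $\rho$ be constant. Suppose that $r\le r'\le t$, with $t$ as above, and that $nr^d\to\lambda$ and $n(r')^d\to\lambda'$, where $\lambda\rho>\lambda_0$. Then every principal angle between $\mathcal S_p^{r,t}$ and $\mathcal S_p^{r',t}$ converges in probability to the angle $\vartheta\in[0,\pi/2)$ given by
$$\cos^2\vartheta=\Big(\frac\lambda{\lambda'}\Big)^{2p/d-1}\frac{\kappa_p(\lambda\rho)}{\kappa_p(\lambda'\rho)} .$$
In particular, $\vartheta\to0$ as $\lambda'\downarrow\lambda$.

*Proof.* Let $(\alpha_i)$ be an orthonormal basis of harmonic forms. Let $V_i$ and $V_i'$ be the projections of the cochain $\sigma\mapsto\int_\sigma\alpha_i$ onto $Z_p(K_r)$ and $Z_p(K_{r'})$. These cycle spaces are nested, so $\langle V_i,V_j'\rangle=\langle V_i,V_j\rangle$ for the standard inner product.

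By Theorem 5.1, the Gram matrix of the $V_i$ is $r^{2p-d}(\kappa_p(\lambda\rho)I+o_P(1))$. The corresponding formula holds for the $V_i'$. The squared cosines of the principal angles are the eigenvalues of the first Gram matrix relative to the second. The formula follows, and the last assertion follows from Theorem 4.4. ∎

**Remark 5.4.** The order $n^{-1/d}$ of the scale in Theorem 5.2 is optimal. The expected number of paths with $m$ edges in $K_r$ is at most $n(C\lambda\max\rho)^m$. If $\lambda$ is small, all components therefore have diameter $O(r\log n)$ w.h.p., and $\mathcal S_p^{r,t}=0$. Thus the long bars are born at scales of order $n^{-1/d}$, and the theorem applies from a constant multiple of their birth time.

We do not determine the best constant $\lambda_0$. In particular, the theorem does not cover the birth time itself, and it gives no rate of convergence. It is natural to ask whether its conclusion holds for every $\lambda$ above the threshold at which the long bars appear.
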